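\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Average partial effect estimation without a model for the score}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Double machine learning estimators of the average partial effect need an accurate estimate of the conditional score of the predictor of interest. Beyond a few dimensions, this forces one to model that predictor given the others. We determine what can be achieved with no such model. Suppose that the score has $s$ bounded derivatives in the predictor of interest and depends arbitrarily on the remaining predictors, and that the regression function lies in a class that can be learned at rate $n^{-r}$. We show that the worst-case minimax rate for the average partial effect has exponent
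\[
\min\Big\{\frac12,\ \frac{2s+1}{s+1}\,r,\ \frac{r}{1-2r}\Big\},
\]
with bounds that match up to constants except for a logarithmic factor at one value of $r$. For a Lipschitz score, the regression rate that guarantees root-$n$ estimation is therefore $n^{-1/3}$ rather than the familiar $n^{-1/4}$. Any faster rate gives semiparametric efficiency, and for kernel classes any rate faster than $n^{-1/4}$ suffices. We also find the minimax risk when a score estimate of given accuracy is available and the regression class is misspecified. The estimator corrects an arbitrary, possibly discontinuous, regression estimate by balancing finite differences over a range of bandwidths.
\end{abstract}

\section{Introduction}

Consider a response $Y$, a continuous predictor $X\in\R$ and further predictors $Z$, and let $f(x,z):=\E(Y\mid X=x,Z=z)$. Writing a prime for differentiation in $x$, the average partial effect is
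\[
\theta:=\E f'(X,Z).
\]
It extends the coefficient of a partially linear model to arbitrary regression functions \citep{PSS,HS}, and under ignorability it is the effect of a small shift in a continuous treatment \citep{RY}. Its efficient influence function \citep{NS} is
\[
\psi:=f'-\theta-\rho\,(Y-f),
\]
where $\rho(x,z):=\partial_x\log p(x\mid z)$ is the conditional score of $X$ given $Z$. If $f$ and $\rho$ are estimated with root mean squared errors $\delta$ and $\eta$, double machine learning \citep{DML,CNS} gives an estimator with bias of order $\delta\eta$. Such product bounds are in general unimprovable when nothing is known beyond the two error levels \citep{BKW,JS}.

The main obstacle is the score. In dimension $d$, a Lipschitz score cannot be estimated with worst-case error below order $n^{-1/(d+4)}$ \citep{WWY}. \citet{KS}, whose work is our starting point, obtain derivative estimates by smoothing an arbitrary regression estimate. They handle the score by assuming it is Lipschitz and imposing a location--scale model $X=m(Z)+\sigma(Z)\varepsilon$, in which $m$ and $\sigma$ can be learned quickly. Even when this model is correct, the univariate score of $\varepsilon$ limits $\eta$ to $n^{-1/5}$ in the worst case, so the product condition asks for $\delta=o(n^{-3/10})$. The other approaches reviewed there assume sparsity or other structure.

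For the average treatment effect, the second nuisance function need not be modelled at all. \citet{HW} show that balancing weights give efficiency whenever the regression error lies in a Donsker class. For general learning classes with stochastic error $\delta$, \citet{GYCF} obtain the optimal rate $n^{-1/2}+\delta^2$ in the partially linear model and extend their method to other linear functionals; \citet{Gu} and \citet{HSL} allow in addition an estimate of the second nuisance function. For these targets a regression rate of $n^{-1/4}$ is enough.

Differentiation, however, is unbounded in $L^2$. The theorem of \citet{HW} covers $\theta$ only if the class of \emph{derivatives} is also Donsker and depends continuously on the functions, and a learning guarantee for $f$ implies neither property. This leaves a basic question: how well can $\theta$ be estimated if all we know is that $f$ can be learned at a given rate?

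\subsection{Contributions and organisation}

We answer this question for every regression rate and every integer smoothness $s\geq1$ of the score in $x$. We assume nothing about the law of $Z$, about how the law of $X$ varies with $Z$, or about the complexity of the derivatives of the regression class. For a Lipschitz score ($s=1$) and a class learnable at rate $n^{-r}$, Theorem~\ref{thm:main} gives the following worst-case minimax rates.
\begin{center}
\begin{tabular}{c|ccc}
regression exponent & $r\geq1/3$ & $1/6<r<1/3$ & $r<1/6$\\\hline
rate for $\theta$ & $n^{-1/2}$ & $n^{-3r/2}$ & $n^{-r/(1-2r)}$
\end{tabular}
\end{center}
Thus the location--scale model can be dropped altogether when $r\geq1/3$. The lower bound shows that the rate $n^{-1/2}+\delta^2$ does not extend to average partial effects. For general $s$ the root-$n$ threshold is $r=1/4+1/(8s+4)$.

In Section~\ref{sec:dr} we isolate the bias of the doubly robust estimator. In Section~\ref{sec:bal} we remove as much of it as is possible. Theorem~\ref{thm:risk} gives matching nonasymptotic bounds, which say roughly that a score estimate of accuracy $\delta^{s/(s+1)}$ comes for free. Theorem~\ref{thm:eff} gives efficiency and confidence intervals. Section~\ref{sec:free} derives the rates above, treats a sparse interaction model, and shows that $r>1/4$ suffices for kernel classes. Section~\ref{sec:disc} discusses limitations, and the proofs are in the appendix.

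At a single bandwidth, our weights adapt those of \citet{HW}, localised as in \citet{GYCF} and used to adjust a pilot estimate as in \citet{Gu}. The random perturbation of $X$ resembles denoising score matching \citep{Vin}. The use of different resolutions for different parts of a bias term goes back to \citet{RLTV}, and mixtures of sparse alternatives are a standard route to lower bounds \citep{CG}. The new elements are the decomposition over bandwidths, the choice of resolution at each bandwidth, and the oscillating alternatives that show these choices to be optimal.

\subsection{Notation}

Let $W=(X,Z)$ take values in $\R\times\mathcal Z$, where $\mathcal Z$ is any measurable space. Fix an integer $s\geq1$ and $L\geq2$. Let $\PP_s$ be the set of laws $P$ of $(Y,X,Z)$ such that $|Y|\leq1$ and, for every $z$,
\begin{itemize}
\item $f(\cdot,z)$ is $L$-Lipschitz;
\item $p(\cdot\mid z)$ is positive on $\R$, and $\rho,\rho',\dots,\rho^{(s-1)}$ exist and are $L$-Lipschitz in $x$.
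\end{itemize}
We observe $n\geq8$ independent draws from $P$, with empirical law $P_n$. We write $P\phi$ for the integral of $\phi$ with any estimated functions held fixed, $\|\cdot\|_q$ for the $L^q(P)$ norm, and $\|\cdot\|:=\|\cdot\|_2$. The symbol $\E$ averages over all randomness. Constants implied by $\lesssim$ depend only on $s$, $L$, fixed exponents and, where a class does not vary with $n$, that class.

For a class $\F$ of functions of $W$, let $H(\epsilon)$ be the supremum, over probability measures $Q$, of the log-cardinality of a subset of $\F$ whose pairwise $L^2(Q)$ distances exceed $\epsilon$. We assume that every member of $\F$ is a pointwise limit from a fixed countable subclass. An $\epsilon$-net always means a maximal $\epsilon$-separated set chosen greedily from this subclass. It is then measurable and has at most $e^{H(\epsilon)}$ elements.

\section{The doubly robust estimator and its bias}\label{sec:dr}

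We start from pilot estimates $\hat f$ and $\hat\rho$, computed by any method on an independent sample. The choice $\hat\rho=0$ is allowed. Fix $a>0$, and let
\[
\sqrt{\log n/n}\leq\delta\leq1,\qquad 0\leq\zeta\leq\delta,\qquad \delta^s\leq\eta\leq1 .
\]
Our conditions are as follows; the class $\F$ may depend on $n$.
\begin{itemize}
\item[(A1)] $\F$ is bounded by $1$, and $H(\epsilon)\leq n\delta^2(\delta/\epsilon)^a$ for $0<\epsilon\leq\delta$.
\item[(A2)] $P\in\PP_s$, and $\|f-f_0\|\leq\zeta$ for some $f_0\in\F$.
\item[(A3)] $|\hat f|\leq1$, $\E\|\hat f-f\|^2\leq\delta^2$ and $\E\|\hat\rho-\rho\|^2\leq L\eta^2$.
\end{itemize}
Thus $\delta$ is the rate at which $\F$ can be learned and $\zeta$ is its approximation error. Since $\|\rho\|^2\leq L$ by \eqref{eq:subg} below, $\hat\rho=0$ corresponds to $\eta=1$. Three derived quantities will recur:
\[
h_*:=\delta^{1/(s+1)},\qquad \eta_*:=h_*^s=\delta^{s/(s+1)},\qquad a_*:=2(s+1)/s .
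\]

Fix numbers $c(u)$, $u=-s,\dots,s$, such that $\sum_u c(u)u^j=\mathbf 1\{j=1\}$ for $0\leq j\leq s+1$, and set $c(u)=0$ for all other real $u$. For $s=1$ this is the central difference, $c(\pm1)=\pm1/2$. Define
\[
D_h\phi(x,z):=\frac1h\sum_u c(u)\phi(x+hu,z),\qquad
\ell_u(x,z):=\frac{p(x-u\mid z)}{p(x\mid z)},\qquad
\alpha_h:=\frac1h\sum_u c(u)\ell_{hu}.
\]
A change of variables gives $PD_h\phi=P(\alpha_h\phi)$ for every bounded $\phi$.

\begin{lemma}\label{lem:shift}
Let $P\in\PP_s$, $0<h\leq1$ and $1\leq q<\infty$.
\begin{itemize}
\item[(a)] $\|\rho\|_q\lesssim1$, $\|\alpha_h+\rho\|_q\lesssim h^s$, and $\|\ell_u-1\|_q\lesssim|u|$ for $|u|\leq2s$.
\item[(b)] $|PD_hf-\theta|\lesssim h^{s+1}$ and $\theta=-P(\rho f)$.
\item[(c)] Let $0<\nu\leq1/4$. If $\phi$ is a random function independent of $W$, with $|\phi|\leq2$ and $\E\|\phi\|^2\leq4\delta^2$, then $\E\phi^2(X+u,Z)\lesssim\delta^2(1\vee h/h_*)^\nu$ for $|u|\leq2sh$.
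\end{itemize}
\end{lemma}

For a bandwidth $b$, let
\[
\hat\theta_0:=P_nS,\qquad S:=D_b\hat f-\hat\rho\,(Y-\hat f).
\]
This is a finite-difference version of the estimator of \citet{KS}. Write
\[
g:=f-\hat f,\qquad B:=P\{(\hat\rho-\rho)g\}.
\]

\begin{proposition}\label{prop:dr}
Under (A2) and (A3), let $\delta\leq b\leq h_*$ and $\Delta:=\|D_bf-f'\|+\delta/b+\eta+\delta^{1/2}$. Then $\Delta\lesssim1$, $\E\|S-\psi-\theta\|^2\lesssim\Delta^2$, and
\[
\E|\hat\theta_0+B-\theta-P_n\psi|\lesssim b^{s+1}+\Delta n^{-1/2}.
\]
\end{proposition}

The usual analysis stops at $\E|B|\lesssim\delta\eta$. We shall estimate $B$ instead.

\section{Multiscale balancing}\label{sec:bal}

For bandwidths $h_j=2^{-j}h_0\leq1$, put $\beta_0:=\alpha_{h_0}+\hat\rho$ and $\beta_j:=\alpha_{h_j}-\alpha_{2h_j}$ for $j\geq1$. Then
\begin{equation}\label{eq:tele}
B=\sum_{j=0}^JP(\beta_jg)-P\{(\alpha_{h_J}+\rho)g\}.
\end{equation}
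By Lemma~\ref{lem:shift}, $\|\beta_j\|\lesssim h_j^s$ for $j\geq1$, so ignoring the term at bandwidth $h$ costs $\delta h^s$. Estimating it by balancing costs about $\delta^2/h$, because a difference quotient magnifies sampling noise by $1/h$. The two costs are equal at $h=h_*$, where both are $\delta\eta_*$.

\subsection{Construction}

We describe the estimator of one term $P(\beta g)$, where $\beta=\beta_j$ and $h=h_j\geq h_*$. Set $(\tilde c,\gamma):=(c,\hat\rho)$ if $j=0$. If $j\geq1$, set $\tilde c(u):=c(u)-c(u/2)/2$ and $\gamma:=0$. In both cases,
\begin{equation}\label{eq:rep}
P(\beta\phi)=P\Big\{\frac1h\sum_{|u|\leq2s}\tilde c(u)\phi(X+hu,Z)+\gamma\phi\Big\}.
\end{equation}
Let $m:=4s+1$ and draw $U_1,\dots,U_n$ independently and uniformly from $\{-2s,\dots,2s\}$. Put
\[
V_i:=(X_i+hU_i,Z_i),\qquad T_i:=m\mathbf 1\{U_i=0\},\qquad R_i:=m\tilde c(U_i)/h+T_i\gamma(V_i).
\]
We identify a function with its vector of values at $V_1,\dots,V_n$. Products of vectors are taken entrywise, and $\ip vw:=n^{-1}\sum_iv_iw_i$, with norm $\|\cdot\|_n$. The perturbation lets us condition on all the points at which functions are evaluated while the $U_i$ remain random.

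Choose a resolution $\epsilon\in(0,\delta]$ and let $\N$ be an $\epsilon$-net of $\F$ in $\|\cdot\|_n$. When $a<2$ we also allow $\epsilon=0$, meaning $\N=\F$. For a fixed $\nu\in(0,1/4]$, set $t:=h/h_*$, $\delta_h:=\delta t^\nu$, $\tau:=\epsilon+\zeta+n^{-1/2}$ and
\[
\G:=\Big\{\frac{\phi-\hat f}{1\vee(\|\phi-\hat f\|_n/\delta_h)}:\phi\in\N\Big\}.
\]
Let $\hat w\in\R^n$ be the minimum-norm minimiser of the convex function
\begin{equation}\label{eq:prog}
\Phi(w):=\tau\|Tw\|_n+\sup_{\phi\in\G}|\ip{R-Tw}{\phi}| .
\end{equation}
The estimator of $P(\beta_jg)$ is $\hat B_j:=\ip{T\hat w}{Y-\hat f}$. The final estimator is
\[
\hat\theta:=\hat\theta_0+\sum_{j=0}^J\hat B_j ,
\]
where the same observations are used for every $j$.

\subsection{Theoretical results}

\begin{proposition}\label{prop:block}
Under (A1)--(A3), with $I(x):=\int_0^1(x\wedge v^{-1})^{a/2}\,dv$,
\[
\E|\hat B_j-P(\beta_jg)|\lesssim\tau\,(\E\|\beta_j\|^2)^{1/2}+\frac{\delta^2}{h}\{t^{2\nu}+I(\delta/\epsilon)\}.
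\]
\end{proposition}

The resolution $\epsilon$ is multiplied by $\|\beta_j\|$, so coarse nets suffice at small bandwidths, which is where the noise is largest. This allows us to treat classes that are far from Donsker. Define
\begin{equation}\label{eq:rate}
\mathcal R_n:=n^{-1/2}+\zeta\eta+\delta\eta\,\Big(1\wedge\frac{\eta_*}{\eta}\Big)^{1\wedge(a_*/a)} .
\end{equation}

\begin{theorem}\label{thm:risk}
\begin{itemize}
\item[(a)] Take $b=\delta$. If $\eta\leq\eta_*$, let $\hat\theta=\hat\theta_0$. Otherwise take $\nu=1/4$, $h_0=\eta^{1/s}$, the largest $J$ with $h_J\geq h_*$, and resolution $\epsilon_j=\delta(h_*/h_j)^{2(s+1)/a}$ at bandwidth $h_j$. Under (A1)--(A3),
\[
\E|\hat\theta-\theta|\lesssim\mathcal R_n ,
\]
with an additional factor $\log n$ if $a=a_*$.
\item[(b)] Let $\mathcal Z=[0,1]$, $\hat f=0$ and $\hat\rho(x,z)=-x$. There is a class $\F$ satisfying (A1) such that every estimator $\tilde\theta$ has $\E|\tilde\theta-\theta|\gtrsim\mathcal R_n$ at some $P$ satisfying (A2), (A3) and $|f''|\leq L$.
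\end{itemize}
\end{theorem}

For a Lipschitz score, a correctly specified class and $a<4$, the minimax risk is thus
\[
n^{-1/2}+\delta\min(\eta,\sqrt\delta).
\]
A score estimate improves the rate only if its error is below $\sqrt\delta$. The approximation error $\zeta$ enters through the usual product, which favours a class that is larger than would be best for prediction.

For efficiency, one bandwidth is enough and the accuracy of $\hat\rho$ need not be known.

\begin{theorem}\label{thm:eff}
Suppose (A1)--(A3) hold for all large $n$ with a fixed $a<2$, $\zeta=n^{-1/2}$, $\delta\eta_*=o(n^{-1/2})$ and $\eta\to0$. Take $b=\delta^{3/4}$, $J=0$, $h_0=h_*$ and $\epsilon=0$. Then for fixed $P$,
\begin{equation}\label{eq:lin}
\sqrt n\,\E|\hat\theta-\theta-P_n\psi|\to0 .
\end{equation}
If $P\psi^2>0$ and $\hat\sigma^2$ is the sample variance of $S$, then $\sqrt n(\hat\theta-\theta)/\hat\sigma$ converges in distribution to $N(0,1)$. Both statements hold uniformly over the laws satisfying the conditions for which $|f''|\leq L$ and $P\psi^2$ is bounded away from zero.
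\end{theorem}

With cross-fitting, \eqref{eq:lin} holds on each fold, and hence for the average over folds with $P_n$ the full empirical law. No efficiency is therefore lost to the pilot sample.

\section{Estimation without a score model}\label{sec:free}

\subsection{General classes}

Say that a class $\F$ is \emph{learnable at rate} $n^{-r}$, for $0<r<1/2$, if some estimator satisfies $\E\|\hat f-f\|^2\leq Cn^{-2r}$ for all $n$ and all laws with $|Y|\leq1$ and $f\in\F$. The next lemma is essentially known \citep{YB,RST}; we include a short proof of the form we need.

\begin{lemma}\label{lem:learn}
\begin{itemize}
\item[(a)] If $\F$ is bounded by $1$ and $\epsilon>0$, there is an estimator with $|\hat f|\leq1$ and $\E\|\hat f-f\|^2\leq\epsilon^2+8H(\epsilon)/n$ whenever $|Y|\leq1$ and $f\in\F$.
\item[(b)] A class bounded by $1/2$ is learnable at rate $n^{-r}$ if and only if $H(\epsilon)\lesssim\epsilon^{-a}$ for $\epsilon\leq1$, where $a=1/r-2$.
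\end{itemize}
\end{lemma}

Our main result concerns the minimax risk
\[
\mathcal M_n(\F):=\inf_{\tilde\theta}\ \sup_{P\in\PP_s:\,f\in\F}\E|\tilde\theta-\theta|,
\]
in which no pilot estimates are supplied.

\begin{theorem}\label{thm:main}
Let $0<r<1/2$ and
\[
\kappa:=\min\Big\{\frac12,\ \frac{2s+1}{s+1}\,r,\ \frac r{1-2r}\Big\}.
\]
\begin{itemize}
\item[(a)] Every class $\F$ that is bounded by $1/2$ and learnable at rate $n^{-r}$ satisfies $\mathcal M_n(\F)\lesssim n^{-\kappa}$, with an additional factor $\log n$ if $r=s/(4s+2)$.
\item[(b)] There is such a class, not depending on $n$, with $\mathcal M_n(\F)\gtrsim n^{-\kappa}$.
\item[(c)] Let $\F$ be as in (a), with $r>(s+1)/(4s+2)$ and $\mathcal Z$ Euclidean. Then a single estimator satisfies \eqref{eq:lin} at every $P\in\PP_s$ with $f\in\F$.
\end{itemize}
\end{theorem}

Root-$n$ estimation is possible over all classes learnable at rate $n^{-r}$ exactly when $r\geq(s+1)/(4s+2)$. For $s=1,2,3$ these thresholds are $1/3$, $3/10$ and $2/7$. The middle term of $\kappa$ is strictly the smallest when $|r-1/4|<1/(8s+4)$.

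For a location--scale law with scale bounded below and Gaussian, logistic or Student errors, the derivatives of the score of all positive orders are bounded. Any $r>1/4$ then suffices, however irregular the location and scale functions are.

The exponent $3/2$ for a Lipschitz score is already visible in a simple model in which $X$ interacts with one unknown covariate.

\begin{corollary}\label{cor:sparse}
Let $s=1$ and $\mathcal Z=\{-1,1\}^d$ with $2\leq d\leq e^n$. Let $\F$ consist of the functions $\phi(x,z_l)$, $1\leq l\leq d$, where $\phi$ is $2\pi$-periodic in $x$, $|\phi|\leq1/2$ and $|\phi''|\leq L$. Then, with constants not depending on $d$,
\[
\mathcal M_n(\F)\asymp n^{-1/2}+(\log d/n)^{3/4}.
\]
\end{corollary}

Root-$n$ estimation here requires $\log d\lesssim n^{1/3}$. The corresponding condition for a coefficient in a linear model with one active covariate is $\log d\lesssim n^{1/2}$ \citep{CG}.

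\subsection{Kernel classes}

The hard classes in Theorem~\ref{thm:main} require a search among many nearly orthogonal directions. For a class that can be learned by a linear smoother, we can do better by undersmoothing, as \citet{NR} do with series estimators, provided that the amount of smoothing varies with the bandwidth.

Let $\F$ be the unit ball of a separable reproducing kernel Hilbert space $\mathcal H$ whose kernel is measurable and bounded by $1$. Suppose that $H(\epsilon)\lesssim\epsilon^{-a}$ with $a<2$; this corresponds to $r>1/4$. Let $s=1$, $\zeta=0$ and $\delta=Cn^{-1/(2+a)}$, with $C$ large enough for (A1). Put
\[
\nu:=(2-a)/8,\qquad h_0:=\delta^\nu,\qquad b:=(\delta n^{-1/4})^{1/2},
\]
and let $J$ be the largest index with $h_J\geq n^{-1/4}$. Define $\hat B_0$ as before, with $\epsilon=0$. For $j\geq1$, let $\tilde f_j$ minimise the average squared error on an auxiliary sample of size $n$ plus $\lambda_j\|\cdot\|_{\mathcal H}^2$, where $\lambda_j:=1/(nh_j^a)$, and redefine
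\[
\hat B_j:=P_n(D_{h_j}-D_{2h_j})(\tilde f_j-\hat f).
\]

\begin{theorem}\label{thm:rkhs}
Under (A3), this estimator satisfies $\E|\hat\theta-\theta|\lesssim n^{-1/2}$ uniformly over $P\in\PP_1$ with $f\in\F$. In particular $\mathcal M_n(\F)\lesssim n^{-1/2}$. If $\eta\to0$, then \eqref{eq:lin} holds for each such $P$.
\end{theorem}

For example, suppose $f(x,z)=\phi(\iota(x),z)$, where $\iota:\R\to[0,1]$ is a fixed smooth map and $\phi$ lies in a Sobolev ball of order $k>d/2$ on $[0,1]^d$. Then $a=d/k$ \citep{BS}, so the theorem applies. Requiring the derivatives to form a Donsker class would instead need $k-1>d/2$. A Lipschitz condition on the score in $x$ alone saves a full derivative.

\section{Discussion}\label{sec:disc}

Smoothness of the score in the one predictor of interest can replace a model for its dependence on all the others, and Theorems~\ref{thm:risk} and~\ref{thm:main} give the exact cost of doing so.

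The results have some limitations. The pilot regression is a black box, but the correction needs the class $\F$ and the level $\delta$. The program \eqref{eq:prog} is convex, but evaluating its objective means optimising over the class, and we make no claim about running time or numerical performance. The lower bounds are worst-case over classes; Theorem~\ref{thm:rkhs} shows that particular classes can be easier. We have assumed bounded responses, although Theorem~\ref{thm:risk}(a) uses only $|f|\leq1$ and a bounded conditional variance. Adaptation to unknown $\F$ and $s$, and the logarithmic factor at $r=s/(4s+2)$, remain open.

\appendix

\section{Proofs in Section~\ref{sec:dr}}

\subsection{Proof of Lemma~\ref{lem:shift}}

(a) Since $\rho$ is $L$-Lipschitz, $|\log\ell_u+u\rho|\leq Lu^2/2$. As $P\ell_u=1$, this gives
\begin{equation}\label{eq:subg}
Pe^{-u\rho}\leq e^{Lu^2/2}\qquad(u\in\R).
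\end{equation}
This sub-Gaussian property is known; see \citet{KS} and, for this constant, \citet{AC}.

For $j\leq s+1$, the ratio $p^{(j)}/p$ is almost everywhere a polynomial of degree $j$ in $\rho$, whose coefficients are polynomials in the bounded functions $\rho',\dots,\rho^{(j-1)}$. Hence for $|u|\leq2s$,
\[
|\partial_u^j\ell_u|=\ell_u\,|(p^{(j)}/p)(x-u\mid z)|\lesssim(1+|\rho|)^je^{2s|\rho|}.
\]
The right-hand side has bounded moments of all orders by \eqref{eq:subg}. Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\Big\|\ell_u-\sum_{j=0}^su^j\pi_j\Big\|_q\lesssim|u|^{s+1},
\end{equation}
where $\pi_0=1$, $\pi_1=-\rho$ and $\|\pi_j\|_q\lesssim1$. The claims follow from \eqref{eq:taylor} and the moment conditions on $c$.

(b) We have $Pf(X+u,Z)=Pf+\int_0^uP(f'\ell_v)\,dv$. By \eqref{eq:taylor}, this is a polynomial in $u$ of degree at most $s+1$ with linear coefficient $\theta$, plus a remainder of order $|u|^{s+2}$. The moment conditions on $c$ give the first claim. Letting $h\to0$ in $PD_hf=P(\alpha_hf)$ gives the second.

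(c) Put $\chi:=\nu/(2s+2)$. For any probability measure $Q$ and $|\phi|\leq2$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|v\phi\|_{L^2(Q)}\leq2\|v\|_{L^{2/\chi}(Q)}\|\phi\|_{L^2(Q)}^{1-\chi}.
\end{equation}
Apply this with $v=|\ell_u-1|^{1/2}$. Part (a) and Jensen's inequality give $\E P(\ell_u\phi^2)\lesssim\delta^2(1+h\delta^{-2\chi})$. Finally, since $h\leq1$,
\begin{equation}\label{eq:ht}
h\delta^{-2\chi}=hh_*^{-\nu}\leq(h/h_*)^\nu .
\end{equation}
This proves (c).\qed

\subsection{Proof of Proposition~\ref{prop:dr}}

Since $\sum_uc(u)=0$ and $f$ is Lipschitz, $|D_bf|\lesssim1$, so $\Delta\lesssim1$. Next,
\[
S-\psi-\theta=(D_bf-f')-D_bg-(\hat\rho-\rho)(Y-\hat f)-\rho g .
\]
Lemma~\ref{lem:shift}(c) gives $\E\|D_bg\|^2\lesssim\delta^2/b^2$. The third term has mean square of order $\eta^2$. Also $\|\rho g\|^2\leq\|\rho\|_4^2\|g\|_4^2\lesssim\|g\|$. Thus $\E\|S-\psi-\theta\|^2\lesssim\Delta^2$, and so $\E|(P_n-P)(S-\psi)|\lesssim\Delta n^{-1/2}$. Finally $P\psi=0$ and
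\[
PS+B-\theta=(PD_bf-\theta)-P\{(\alpha_b+\rho)g\}.
\]
By Lemma~\ref{lem:shift}, the expected absolute value of this is at most of order $b^{s+1}+b^s\delta\leq2b^{s+1}$.\qed

\section{Proofs in Section~\ref{sec:bal}}

\subsection{Proof of Proposition~\ref{prop:block}}

We compare $\hat w$ with the oracle weights $\beta=(\beta(V_i))_i$. Put $e:=R-T\beta$, so that $\Phi(\beta)=\tau\|T\beta\|_n+\sup_\G|\ip e\phi|$.

\emph{Step 1: reduction to $\Phi(\beta)$.} Choose $f_1\in\N$ with $\|f_1-f_0\|_n\leq\epsilon$, and let
\[
\Lambda:=\max\big\{1,\ \|f_1-\hat f\|_n/\delta_h,\ \|\mathbf 1\{U=0\}(f-f_1)\|_n/\tau\big\}.
\]
We have $\E\|f_0-\hat f\|^2\leq4\delta^2$, so Lemma~\ref{lem:shift}(c) gives $\E\|f_0-\hat f\|_n^2\lesssim\delta_h^2$. Also $\E\|\mathbf 1\{U=0\}(f-f_0)\|_n^2\leq\zeta^2$. Hence $\E\Lambda^2\lesssim1$.

Write $\xi_i:=Y_i-f(W_i)$. Since $V_i=W_i$ whenever $T_i\neq0$,
\[
\hat B_j-P(\beta g)=\ip{T\hat w}{\xi}+\ip{T(\hat w-\beta)}{g}+\{\ip{T\beta}{g}-P(\beta g)\}.
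\]
The weights do not depend on the responses in this sample. The first term therefore has expected absolute value at most $n^{-1/2}\E\|T\hat w\|_n\leq\E\Phi(\hat w)$. Given the pilots, the third term is a centred average with variance at most $4m\|\beta\|^2/n$.

In the second term, write $g=(f-f_1)+(f_1-\hat f)$. Apply the Cauchy--Schwarz inequality to the first part. For the second part, use $T(\hat w-\beta)=e-(R-T\hat w)$ and the definition of $\G$. This gives
\[
|\ip{T(\hat w-\beta)}{g}|\leq\Lambda\{\Phi(\hat w)+\Phi(\beta)\}.
\]
Since $\Phi(\hat w)\leq\Phi(\beta)$ and $\E\|T\beta\|_n^2=m\E\|\beta\|^2$, we obtain
\[
\E|\hat B_j-P(\beta g)|\lesssim\tau(\E\|\beta\|^2)^{1/2}+\Big(\E\sup_{\phi\in\G}\ip e\phi^2\Big)^{1/2}.
\]

\emph{Step 2: the oracle imbalance.} Given the pilots, \eqref{eq:rep} shows that $R_i\phi(V_i)$ and $T_i\beta(V_i)\phi(V_i)$ both have mean $P(\beta\phi)$ for every bounded $\phi$. Thus, given the pilots and $V_1,\dots,V_n$, the $e_i$ are independent and centred, while $\G$ is fixed. By symmetrisation we may multiply the $e_i$ by independent random signs, at the cost of a factor $2$.

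The function $\gamma$ cancels in $e$:
\[
e_i=m\tilde c(U_i)/h-T_i\beta^\circ(V_i),\qquad \beta^\circ:=\beta-\gamma\in\{\alpha_h,\ \alpha_h-\alpha_{2h}\}.
\]
Let $\chi=\nu/(2s+2)$, and let $\Gamma$ be one plus the empirical $L^{2/\chi}$ norm of $T\beta^\circ$. Lemma~\ref{lem:shift}(a) gives $\E\Gamma^2\lesssim1$, and $\|e\|_n\lesssim\Gamma/h$. Each $\phi\in\G$ has $|\phi|\leq2$ and $\|\phi\|_n\leq\delta_h$. So by \eqref{eq:holder} and \eqref{eq:ht},
\[
\|e\phi\|_n\lesssim\delta_h/h+\Gamma\delta_h^{1-\chi}\lesssim(\Gamma/h)\,\delta t^{2\nu}.
\]

The pseudometric $\|e(\phi-\phi_1)\|_n$ equals $\|e\|_n$ times the $L^2(Q)$ distance, where $Q$ puts mass proportional to $e_i^2$ at $V_i$. Every member of $\G$ has the form $\lambda(\phi-\hat f)$ with $\lambda\in[0,1]$ and $\phi\in\N$. Discretising $\lambda$ shows that, for any $Q$, the log covering number of $\G$ at radius $2v$ is at most
\[
\log(2+2/v)+H(v\vee\epsilon)\leq\log(2+2/v)+n\delta^2\Big\{1\vee\Big(\frac{\delta}{v\vee\epsilon}\Big)^a\Big\}.
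\]
Dudley's entropy bound \citep[Section~2.2]{VW}, applied to the signs, now gives
\begin{align*}
\Big(\E\sup_{\phi\in\G}\ip e\phi^2\Big)^{1/2}
&\lesssim\frac1{h\sqrt n}\int_0^{C\delta t^{2\nu}}\sqrt{\log(2+2/v)+H(v\vee\epsilon)}\,dv\\
&\lesssim\frac{\delta^2}{h}\{t^{2\nu}+I(\delta/\epsilon)\}.
\end{align*}
In the last line, the logarithmic term is absorbed because $\log(e/\delta)\lesssim\log n\leq n\delta^2$.\qed

\subsection{Proof of Theorem~\ref{thm:risk}(a)}

As $P\psi^2\lesssim1$, Proposition~\ref{prop:dr} with $b=\delta$ gives $\E|\hat\theta_0+B-\theta|\lesssim n^{-1/2}+\delta^{s+1}$. Moreover $\delta^{s+1}\leq\delta(\eta\wedge\eta_*)\leq\mathcal R_n$. If $\eta\leq\eta_*$, the bound $\E|B|\lesssim\delta\eta$ finishes the proof.

Let $\eta>\eta_*$. Since $h_J<2h_*$, the last term of \eqref{eq:tele} contributes at most order $\delta\eta_*$. By Lemma~\ref{lem:shift}(a) and $h_0^s=\eta$, we have $\E\|\beta_j\|^2\lesssim h_j^{2s}$ for all $j\geq0$. Put $t_j:=h_j/h_*$ and $x_j:=\delta/\epsilon_j=t_j^{2(s+1)/a}$. Then
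\[
h_j^s\epsilon_j=\delta\eta_*\,t_j^{s(1-a_*/a)},\qquad \delta^2/h_j=\delta\eta_*/t_j .
\]
If $a\leq2$, then $I(x_j)\leq1+\log x_j\lesssim t_j^{1/2}$. If $a>2$, then $I(x_j)\lesssim x_j^{a/2-1}=t_j^{1+s(1-a_*/a)}$. In either case Proposition~\ref{prop:block} gives
\[
\E|\hat B_j-P(\beta_jg)|\lesssim h_j^s(\zeta+n^{-1/2})+\delta\eta_*\big\{t_j^{-1/2}+t_j^{s(1-a_*/a)}\big\}.
\]
The $t_j$ decrease geometrically from $t_0=(\eta/\eta_*)^{1/s}$ to $t_J\in[1,2)$. If $a\neq a_*$, the sum over $j$ is therefore at most of order
\[
\eta(\zeta+n^{-1/2})+\delta\eta_*(\eta/\eta_*)^{(1-a_*/a)\vee0}\leq\mathcal R_n .
\]
If $a=a_*$, there is an extra factor $J+1\lesssim\log n$.\qed

\subsection{Proof of Theorem~\ref{thm:risk}(b)}

Let $\sigma_1(Z),\dots,\sigma_M(Z)$ be independent uniform signs; for $Z$ uniform on $[0,1]$, take the Rademacher functions. Under $P_0$, let $X\sim N(0,1)$, let $Y$ be a uniform sign, and let $X$, $Y$ and $Z$ be independent. For $0<h\leq1$ and $\mu_1,\mu_2>0$, define $P_l$ by
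\[
\frac{dP_l}{dP_0}=1+\sigma_l(z)\{\mu_1y\cos(x/h)+\mu_2\sin(x/h)\}.
\]

\begin{lemma}\label{lem:test}
There is $c_0\in(0,1/4]$, depending only on $s$, with the following property. Suppose $\mu_1,\mu_2\leq c_0h^{s+1}$ and $\log M\geq n(\mu_1^2+\mu_2^2)$. Then each $P_l$ lies in $\PP_s$ and satisfies $|f|\leq4\mu_1/3$, $|f''|\leq L$ and $|\rho+x|\leq4\mu_2/(3h)$. Moreover every estimator has $\E|\tilde\theta-\theta|\geq\mu_1\mu_2/(8h)$ under one of $P_0,\dots,P_M$.
\end{lemma}

\begin{proof}
Under $P_l$, the conditional density of $X$ is the standard normal density multiplied by $1+\mu_2\sigma_l\sin(x/h)$. Hence
\[
f=\frac{\mu_1\sigma_l\cos(x/h)}{1+\mu_2\sigma_l\sin(x/h)},\qquad
\rho=-x+\frac{\mu_2\sigma_l\cos(x/h)}{h\{1+\mu_2\sigma_l\sin(x/h)\}}.
\]
The derivatives of $f$ up to order $s+1$, and those of $\rho+x$ up to order $s$, are bounded by $C_sc_0$. This is at most $1$ for small $c_0$, which gives the stated regularity. Using $\theta=-P_l(\rho f)$ and averaging over the sign $\sigma_l$,
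\[
\theta(P_l)=-\frac{\mu_1\mu_2}{h}\,P_0\,\frac{\cos^2(X/h)}{1-\mu_2^2\sin^2(X/h)}\leq-\frac{\mu_1\mu_2}{2h},
\]
because $P_0\cos^2(X/h)\geq1/2$. On the other hand $\theta(P_0)=0$.

Under $P_0$, the product of the likelihood ratios for $l$ and $l'$ has mean $1$ if $l\neq l'$, and mean at most $1+\mu_1^2+\mu_2^2$ if $l=l'$. The $\chi^2$ divergence of $M^{-1}\sum_lP_l^{\otimes n}$ from $P_0^{\otimes n}$ is thus at most $M^{-1}e^{n(\mu_1^2+\mu_2^2)}\leq1$. Their total variation distance is at most $1/2$, and Le Cam's two-point argument gives the bound.
\end{proof}

Take $h=\eta^{1/s}$ if both $\eta>\eta_*$ and $a>a_*$, and $h=h_*$ otherwise. In both cases $h\geq h_*$. Set
\begin{equation}\label{eq:choice}
\mu_1=c_0\delta(h_*/h)^{2(s+1)/a},\qquad \mu_2=c_0h(\eta\wedge h^s),\qquad M=\lceil\exp(nh^{2s+2}/8)\rceil .
\end{equation}
Lemma~\ref{lem:test} applies, (A3) holds under each $P_l$, and $\mu_1\mu_2/h$ equals $c_0^2$ times the last term of \eqref{eq:rate}.

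Let $\F$ consist of $0$, the function $\sin(x)/(2\sqrt n)$ and the regression functions of $P_1,\dots,P_M$. We check (A1). If $\epsilon\geq8\mu_1/3$, then $H(\epsilon)\leq\log2\leq n\delta^2$. If $\epsilon<8\mu_1/3$, then $\epsilon<\mu_1/c_0$. Since $nh^{2s+2}\geq n\delta^2\geq\log8$,
\[
H(\epsilon)\leq\log(M+2)\leq nh^{2s+2}=n\delta^2(c_0\delta/\mu_1)^a\leq n\delta^2(\delta/\epsilon)^a .
\]

For the term $\zeta\eta$, when $\zeta>0$, apply Lemma~\ref{lem:test} with $h=1$, $\mu_1=c_0\zeta$, $\mu_2=c_0\eta$ and $M$ large enough. Condition (A2) then holds with $f_0=0$.

For the term $n^{-1/2}$, compare $P_0$ with the law having density $1+y\sin(x)/(2\sqrt n)$ with respect to $P_0$. Its regression function is in $\F$, and it has $\theta=e^{-1/2}/(2\sqrt n)$. The $\chi^2$ divergence between the $n$-fold products is at most $e^{1/4}-1$. The largest of the three lower bounds is of order $\mathcal R_n$.\qed

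\subsection{Proof of Theorem~\ref{thm:eff}}

We have $\delta\leq b\leq h_*$, $\delta/b\to0$ and $b^{s+1}\leq\delta\eta_*$, the last because $3(s+1)^2\geq4(2s+1)$. By dominated convergence $\|D_bf-f'\|\to0$, and this norm is $O(b)$ if $|f''|\leq L$. Thus $\Delta\to0$ in Proposition~\ref{prop:dr}.

Since $a<2$, $I$ is bounded. Equation \eqref{eq:tele} and Proposition~\ref{prop:block} with $t=1$ give
\[
\E|\hat B_0-B|\lesssim(\eta+\eta_*)n^{-1/2}+\delta\eta_*=o(n^{-1/2}).
\]
This proves \eqref{eq:lin}. The sample standard deviations of $S$ and $\psi$ differ by at most $\{P_n(S-\psi-\theta)^2\}^{1/2}$, which tends to zero in mean. As $\|\psi\|_4\lesssim1$, Chebyshev's inequality and the Berry--Esseen theorem give the remaining claims, with the stated uniformity.\qed

\section{Proofs in Section~\ref{sec:free}}

\subsection{Proof of Lemma~\ref{lem:learn}}

(a) Consider $n+1$ independent observations, and form an $\epsilon$-net of $\F$ in the empirical norm of all their covariates. Predict the responses in order, using exponential weights over the net. The squared loss on $[-1,1]$ is $(1/8)$-exp-concave, so the cumulative loss exceeds that of any net element by at most $8H(\epsilon)$ \citep[Section~3.3]{CBL}. Compare with the net element nearest to $f$, which depends only on the covariates. The predictions $\hat y_i$ then satisfy
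\[
\sum_{i=1}^{n+1}\E\{\hat y_i-f(W_i)\}^2\leq8H(\epsilon)+(n+1)\epsilon^2 .
\]
Given a sample of size $n$, let $\hat f_i(w)$ be the $i$th prediction when $w$ is inserted at position $i$. This uses only the first $i-1$ responses, and $\E\|\hat f_i-f\|^2=\E\{\hat y_i-f(W_i)\}^2$. The average of the $\hat f_i$ satisfies the claim, by Jensen's inequality.

(b) Sufficiency follows from (a) with $\epsilon=n^{-r}$. For necessity, fix $Q$ and consider $M$ members of $\F$ that are $\epsilon/2$-separated and lie in an $L^2(Q)$ ball of radius $\epsilon$. Let $W\sim Q$, and let $Y\in\{-1,1\}$ have one of these members as its conditional mean. The pairwise Kullback--Leibler divergences are at most $16\epsilon^2/3$ per observation. With $n=\lceil(C_1/\epsilon)^{1/r}\rceil$ and $C_1$ large, the learner identifies the true member with probability at least $1/2$. Fano's inequality gives $\log M\lesssim n\epsilon^2+1\lesssim\epsilon^{-a}$. Hence $H(\epsilon/2)\leq H(\epsilon)+C\epsilon^{-a}$. Since $H(1)=0$, summing over dyadic $\epsilon$ finishes the proof.\qed

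\subsection{Proof of Theorem~\ref{thm:main}}

(a) Let $a=1/r-2$ and $\delta=Cn^{-r}$, and compute $\hat f$ on half of the sample. By Lemma~\ref{lem:learn}, for large $C$ and $n$, conditions (A1)--(A3) hold with $\zeta=0$, $\hat\rho=0$ and $\eta=1$. Then
\[
\mathcal R_n=n^{-1/2}+\max\{\delta^{(2s+1)/(s+1)},\ \delta^{1+2/a}\}\asymp n^{-\kappa}.
\]
Also $a=a_*$ exactly when $r=s/(4s+2)$. Apply Theorem~\ref{thm:risk}(a).

(b) For each large $k$, let $\F_k$ be the class in the proof of Theorem~\ref{thm:risk}(b) for sample size $n_k=2^k$, with $\delta=n_k^{-r}$, $\eta=1$ and $\zeta=0$. Let $m_k:=\mu_1/c_0$, with $\mu_1$ as in \eqref{eq:choice}. This equals $n_k^{-r}$ if $a\leq a_*$ and $n_k^{-1/a}$ otherwise, so $m_k\geq n_k^{-1/2}$. The members of $\F_k$ are therefore bounded by $m_k/2$, and
\[
\log|\F_k|\leq n_kh^{2s+2}=m_k^{-a}.
\]
Put $\F:=\bigcup_k\F_k$. All classes with $m_k\leq\epsilon$ lie in one set of uniform diameter at most $\epsilon$. The remaining classes have total log-cardinality $O(\epsilon^{-a})$, as the $m_k$ decrease geometrically. So $\F$ is learnable at rate $n^{-r}$ by Lemma~\ref{lem:learn}. Theorem~\ref{thm:risk}(b) gives $\mathcal M_{n_k}(\F)\gtrsim n_k^{-\kappa}$, and $\mathcal M_n(\F)$ is nonincreasing in $n$.

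(c) Here $a<2$ and $\delta\eta_*=o(n^{-1/2})$. By Theorem~\ref{thm:eff} and cross-fitting, it suffices to find $\hat\rho$ with $\E\|\hat\rho-\rho\|^2\to0$ for each $P$. We use the criterion of \citet{Cox}.

Let $\phi_1,\phi_2,\dots$ be the sines and cosines of $w$ with rational frequencies, scaled so that $|\phi_l|,|\phi_l'|\leq1$. Their span is dense in every $L^2(P)$. With $k=\lfloor\log n\rfloor$, let $\hat\rho$ minimise the pilot-sample average of $\phi^2+2\phi'$ over combinations of $\phi_1,\dots,\phi_k$ whose coefficients have $\ell_1$ norm at most $k$. The identity in Lemma~\ref{lem:shift}(b) holds for any bounded Lipschitz function, so
\[
P(\phi^2+2\phi')=\|\phi-\rho\|^2-\|\rho\|^2 .
\]
The expected uniform deviation of the sample criterion from this is $O(k^3n^{-1/2})$. The approximation error tends to zero by density.\qed

\subsection{Proof of Corollary~\ref{cor:sparse}}

The classical entropy bound for twice differentiable functions on an interval gives $H(\epsilon)\leq\log d+C\epsilon^{-1/2}$. Take $a=1/2$ and $\delta^2=C_1(\log d/n+n^{-4/5})$ with $C_1$ large. If $\delta>1$, the upper bound is trivial because $|\theta|\leq L$. Otherwise (A1) holds, and Lemma~\ref{lem:learn}(a) supplies $\hat f$. Theorem~\ref{thm:risk}(a) with $\hat\rho=0$ gives the bound $n^{-1/2}+\delta^{3/2}$, which has the stated order.

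For the lower bound, let $Z$ be uniform and apply Lemma~\ref{lem:test} with $\sigma_l=z_l$, $M=d$, $1/h=\lceil(n/\log d)^{1/4}\rceil$ and $\mu_1=\mu_2=c_0h^2$. The regression functions lie in $\F$, and the resulting bound is of order $h^3\asymp(\log d/n)^{3/4}$. The term $n^{-1/2}$ follows from the two-point argument used before.\qed

\subsection{Proof of Theorem~\ref{thm:rkhs}}

We may take $n$ large. Since $\delta n^{1/4}\to0$, we have $\delta\ll b\leq h_*$ and $b^2=o(n^{-1/2})$. The last term of \eqref{eq:tele} contributes order $h_J\delta=o(n^{-1/2})$. As $t\leq\delta^{-1/2}$, Proposition~\ref{prop:block} gives
\[
\E|\hat B_0-P(\beta_0g)|\lesssim(\eta+h_0)n^{-1/2}+\delta^{2-2\nu},
\]
and $\delta^{2-2\nu}=o(n^{-1/2})$ because $a<2$. There are $O(\log n)$ further terms. By Proposition~\ref{prop:dr}, it therefore suffices to find $c_1>0$ such that, for $1\leq j\leq J$,
\begin{equation}\label{eq:goal}
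\E|\hat B_j-P(\beta_jg)|\lesssim n^{-1/2-c_1}.
\end{equation}
Fix $j$ and drop it from the notation. Note that $n^{-1/4}\leq h\leq\delta^\nu$, so $\lambda\leq1$ and $n\lambda=h^{-a}$ is at least a positive power of $n$.

\emph{Step 1: the covariance operator.} Let $k_w\in\mathcal H$ represent evaluation at $w$. Let $\Sigma:=P(k_W\otimes k_W)$ have eigenvalues $\vartheta_1\geq\vartheta_2\geq\cdots$, and let $\hat\Sigma$ be its empirical version on the auxiliary sample. In $L^2(P)$, the class $\F$ contains an $l$-dimensional Euclidean ball of radius $\vartheta_l^{1/2}$. Hence $l\log2\leq H(\vartheta_l^{1/2}/2)$, which gives $\vartheta_l\lesssim l^{-2/a}$ and
\[
\operatorname{tr}\{\Sigma(\Sigma+\lambda)^{-1}\}\lesssim\lambda^{-a/2}.
\]

We use Bernstein's inequality for operators \citep{Min,Tro}. If $\Xi_i$ are independent, identically distributed, centred and self-adjoint, with $\|\Xi_i\|_{\rm op}\leq u$ and $\E\Xi_i^2\preceq\Upsilon$, then
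\[
\mathbb P\Big(\Big\|\frac1n\sum_i\Xi_i\Big\|_{\rm op}>\frac12\Big)\leq C\,\frac{\operatorname{tr}\Upsilon}{\|\Upsilon\|_{\rm op}}\exp\Big(-\frac{cn}{\|\Upsilon\|_{\rm op}+u}\Big)
\]
for absolute constants $C,c>0$. Let $\Omega:=\{\Sigma+\lambda\preceq2(\hat\Sigma+\lambda)\}$. This event always holds if $\vartheta_1\leq\lambda$. Otherwise take
\[
\Xi_i=(\Sigma+\lambda)^{-1/2}(\Sigma-k_{W_i}\otimes k_{W_i})(\Sigma+\lambda)^{-1/2},\qquad u=\lambda^{-1},\qquad \Upsilon=\lambda^{-1}\Sigma(\Sigma+\lambda)^{-1}.
\]
We obtain $\mathbb P(\Omega^c)\lesssim\lambda^{-1}e^{-cn\lambda/2}$, which is smaller than any power of $n^{-1}$. Comparison with the zero function shows that $|\tilde f|\leq\lambda^{-1/2}\leq\sqrt n$. The contribution of $\Omega^c$ to all expectations below is thus negligible.

\emph{Step 2: the ridge estimator.} With $A:=(\hat\Sigma+\lambda)^{-1}$,
\[
\tilde f-f=-\lambda Af+Av,\qquad v:=\frac1n\sum_i\xi_ik_{W_i},
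\]
where the sum is over the auxiliary sample. Given its covariates, $v$ is centred with covariance at most $\hat\Sigma/n$. On $\Omega$ we have $A\preceq2(\Sigma+\lambda)^{-1}$ and $A\Sigma A\preceq2A$. Therefore $\|\lambda Af\|^2\leq2\lambda$, and the conditional mean of $\|Av\|^2$ is at most $\operatorname{tr}(\Sigma A)/n\lesssim\lambda^{-a/2}/n$.

Let $\varpi:=P(\beta k_W)$. Since $\langle\varpi,\phi\rangle_{\mathcal H}^2\leq\|\beta\|^2\langle\phi,\Sigma\phi\rangle_{\mathcal H}$ for all $\phi\in\mathcal H$, we have $\langle\varpi,(\Sigma+\lambda)^{-1}\varpi\rangle_{\mathcal H}\leq\|\beta\|^2$. On $\Omega$, the conditional variance of $P(\beta Av)=\langle\varpi,Av\rangle_{\mathcal H}$ is then at most $2\|\beta\|^2/n$. As $\|\beta\|\lesssim h$, we conclude that
\begin{equation}\label{eq:krr}
\E\|\tilde f-f\|^2\lesssim\lambda+\frac{\lambda^{-a/2}}n,\qquad
\E|P\{\beta(\tilde f-f)\}|\lesssim h(\sqrt\lambda+n^{-1/2})\lesssim\frac{h^{1-a/2}}{\sqrt n}.
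\end{equation}

\emph{Step 3: conclusion.} Put $\phi:=\tilde f-\hat f$. Then
\[
\hat B-P(\beta g)=P\{\beta(\tilde f-f)\}+(P_n-P)(D_h-D_{2h})\phi .
\]
The first term satisfies \eqref{eq:goal} by \eqref{eq:krr}, since $h\leq\delta^\nu$. For $|u|\leq2h$ and a large enough fixed $q$, Lemma~\ref{lem:shift}(a) gives
\[
P(\ell_u\phi^2)\leq2\|\phi\|^2+Cn\,P\big(\ell_u\mathbf 1\{\ell_u>2\}\big)\lesssim\|\phi\|^2+nh^q\lesssim\|\phi\|^2+n^{-1}.
\]
Put $\omega:=nh^{2+a}\geq n^{(2-a)/4}$. The mean square of the second term, multiplied by $n$, is at most of order
\[
\frac{\lambda+\lambda^{-a/2}/n+\delta^2}{h^2}\asymp\omega^{-1}+\omega^{-(1-a/2)}+\omega^{-2/(2+a)}.
\]
This is bounded by a negative power of $n$, which proves \eqref{eq:goal}. The bound on $\mathcal M_n(\F)$ follows on splitting the sample and taking $\hat\rho=0$ and $\hat f$ from Lemma~\ref{lem:learn}(a).\qed

\end{document}
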